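\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}%
\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{\mbox{\textcyr{Sh}}}

\numberwithin{equation}{section}

\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ov}{\mathcal{O}_{v}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\ad}{\mathbb{A}}
\newcommand{\bg}{\mathbb{G}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\krn}{Ker}
\DeclareMathOperator{\inv}{inv}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
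\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Class sets and class groups of tori]{Class sets of reductive group
schemes and class groups of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the exact sequence of Gonz\'alez-Avil\'es which
relates the class set $C(G)$ of a reductive group scheme $G$ to its abelian
class group $C_{\ab}(G)$. The proof compares $G$ with a torus and uses no
nonabelian $H^{2}$. It also shows that $C(G)\ra C_{\ab}(G)$ is surjective
over every global field, with or without real primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field and let $S$ be the spectrum of the ring of
$\Sigma$-integers of $K$, where $\Sigma$ is a nonempty finite set of primes
containing the archimedean ones. Write $S_{0}$ for the set of closed points
of $S$ and, for $v\in S_{0}$, write $\ov\subset K_{v}$ for the completed
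local ring and its fraction field. Put $\Oh=\prod_{v\in S_{0}}\ov$, and let
$\ad_{S}$ be the restricted product of the fields $K_{v}$, $v\in S_{0}$. A
reductive $S$-group scheme $G$ has a class set
$$
C(G)=G(\Oh)\backslash G(\ad_{S})/G(K),
$$
whose elements classify the generically trivial $G$-torsors over $S$. Let
$\Gt$ be the simply-connected cover of the derived group of $G$, and let
$H^{i}_{\ab}(S,G)$ be the flat hypercohomology of the complex of centers
$Z(\Gt)\ra Z(G)$, placed in degrees $-1$ and $0$. In \cite{ga},
C.\,D.\,Gonz\'alez-Avil\'es defined the \emph{abelian class group}
$$
C_{\ab}(G)=\krn\left[H^{1}_{\ab}(S,G)\ra H^{1}_{\ab}(K,G)\right]
$$
and showed that, if $K$ has no real primes, abelianization maps $C(G)$ onto
$C_{\ab}(G)$ with a kernel that can be described in terms of $\Gt$. This is
\cite{ga}, Theorem 1.1.\footnote{References to \cite{ga} follow the
numbering of the arXiv version.}

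The proof in \cite{ga} rests on the theory developed in \cite{ga3}. There
the obstruction to lifting a class of $H^{1}_{\ab}(S,G)$ is placed in
Giraud's nonabelian set $H^{2}(S,\Gt)$, and is removed by J.-C.\,Douai's
theorem that every class in that set is neutral. The proof also needs the
bijectivity of abelianization over $K$. Here we use none of these results.
We construct a reductive group scheme $H$ which maps both onto $G$ and onto a
torus $T$, and we show that the maps
$$
C(H)\ra C(G),\qquad C(H)\ra C(T),\qquad C(T)\ra C_{\ab}(G)
$$
are surjective. For the first two it is enough to lift $K_{v}$-points, which
is done by Hilbert's Theorem 90 and Lang's theorem. The third is surjective
because the Brauer group of a Dedekind domain embeds in that of its fraction
field.

The tools are well known. The group $H$ is a $z$-extension in the sense of
R.\,Langlands. Such extensions were used for abelianization over fields by
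R.\,Kottwitz \cite{ko} and M.\,Borovoi \cite{bor}, and over arithmetic rings
in the work of N.\,Q.\,Th\v{a}\'ng on corestriction \cite{th}. Our
construction of $H$ is a variant of \cite{bga}, Proposition 2.2. F.\,Liu
\cite{liu}, \S8, likewise combines $z$-extensions with the injectivity of
Brauer groups, in order to lift generically trivial torsors. The comparison of
class sets with abelian groups of adelic classes goes back to M.\,Kneser
\cite{kn} and was pursued, under a strong approximation hypothesis, by
C.\,Demarche \cite{dem2}. Finally, Proposition \ref{pres} below is a
counterpart of \cite{ga}, Theorem 3.13, with a $z$-extension in place of a
flasque resolution. The contribution of this paper is to show that these tools
give the whole theorem, and in a stronger form.

Our results are as follows. The first is the theorem of \cite{ga}, with the
same action and the same maps.

\begin{theorem}\label{i1} {\rm(=Theorem \ref{main})} Suppose that $K$ has no
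real primes and let $G$ be a reductive $S$-group scheme. The group
$H^{0}_{\ab}(S,G)$ acts naturally on the right on $H^{1}(S,\Gt)$, and the
canonical sequence of pointed sets
$$
1\ra H^{1}(S,\Gt)/H^{0}_{\ab}(S,G)\ra C(G)\ra C_{\ab}(G)\ra 1
$$
is exact. Its first nontrivial map is injective.
\end{theorem}

We deduce it from a statement with no hypothesis on $K$. Let
$C(\Gt)'\subset H^{1}(S,\Gt)$ be the set of classes whose image in
$H^{1}(K,G)$ is trivial.

\begin{theorem} {\rm(=Theorem \ref{gen})} For every global field $K$, the
sequence
$$
1\ra C(\Gt)'/H^{0}_{\ab}(S,G)\ra C(G)\ra C_{\ab}(G)\ra 1
$$
is exact and its first nontrivial map is injective.
\end{theorem}

The passage to Theorem \ref{i1} uses the Hasse principle $H^{1}(K,\Gt)=1$.
This cannot be avoided, since that principle is the case $G=\Gt$ of
Theorem \ref{i1}. See Remark \ref{rems}(a).

Sections 2 and 3 contain the complete proofs of these two theorems. In
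Section 4, which is not needed for them, we show that the same torus $T$ also
reduces the duality theorem \cite{ga}, Theorem 4.12, to classical
Tate--Nakayama duality. The notation is explained at the beginning of that
Section.

\begin{theorem} {\rm(=Theorem \ref{dual})} There is a perfect pairing of
finite groups
$$
C_{\ab}(G)\times D^{1}_{\ab}(S,G^{*})/\Sha^{1}_{\ab}(K,G^{*})\ra\bq/\bz.
$$
\end{theorem}

\section{Preliminaries}

Cohomology is fppf cohomology, which agrees with \'etale cohomology for smooth
group schemes. Reductive group schemes have connected fibers, and torsors are
right torsors.

Let $G$ be a reductive $S$-group scheme and let $\partial\colon\Gt\ra G$ be
the canonical homomorphism. Put $\Zt=Z(\Gt)$ and $Z=Z(G)$. These groups are of
multiplicative type and $\Zt$ is finite. Since $\partial$ induces an
isomorphism $\Gt/\Zt\simeq G/Z$ of adjoint groups, we have a central extension
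\begin{equation}\label{basic}
1\ra\Zt\ra\Gt\times Z\ra G\ra 1,
\end{equation}
with maps $u\mapsto(u,\partial u^{-1})$ and $(g,z)\mapsto\partial(g)z$.

If $A$ is a central subgroup of a sheaf of groups $B$, then $H^{1}(S,A)$ acts
on $H^{1}(S,B)$ by $[Y]\cdot[Q]=[Y\wedge^{A}Q]$. This action is functorial in
the pair $(B,A)$, and it is addition when $A=B$. The following lemma is
standard (see \cite{gi}, III.3).

\begin{lemma}\label{central} Let $A$ be a normal subgroup of a sheaf of groups
$B$.
\begin{enumerate}
\item[(i)] The kernel of $H^{1}(S,B)\ra H^{1}(S,B/A)$ is the image of
$H^{1}(S,A)$.
\item[(ii)] If $A$ is central, the nonempty fibers of this map are the orbits
of $H^{1}(S,A)$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $Y$ and $Y'$ be $B$-torsors. The inverse image in $Y$ of a
section of $Y/A$ is an $A$-torsor which induces $Y$, and a torsor induced from
$A$ has such a section. This gives (i). Now let $A$ be central. The
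isomorphisms $Y\ra Y'$ which lift a given isomorphism $Y/A\simeq Y'/A$ form an
$A$-torsor $Q$, and evaluation gives $Y\wedge^{A}Q\simeq Y'$. Conversely,
$(Y\wedge^{A}Q)/A\simeq Y/A$ for every $A$-torsor $Q$.
\end{proof}

We now recall the action and the maps which occur in Theorem \ref{i1}. For
$X=S$ or $\spec K$, set $H^{i}_{\ab}(X,G)=\mathbb H^{i}(X,\Zt\ra Z)$. By the
definition of hypercohomology, the sequence
\begin{equation}\label{hzero}
H^{0}_{\ab}(S,G)\ra H^{1}(S,\Zt)\overset{\partial_{*}}\lra H^{1}(S,Z)
\end{equation}
is exact. The group $H^{0}_{\ab}(S,G)$ acts on $H^{1}(S,\Gt)$ through the
first map of \eqref{hzero} and the above action of $H^{1}(S,\Zt)$. This is the
action of \cite{ga} (see \cite{ga3}, Remark 3.9(b)). The map
$H^{1}(S,\Gt)\ra H^{1}(S,G)$ is $\partial_{*}$. The abelianization map
$$
\ab^{1}\colon H^{1}(X,G)\ra H^{1}_{\ab}(X,G)
$$
is induced by the morphisms of crossed modules
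$(1\ra G)\ra(\Gt\ra G)\leftarrow(\Zt\ra Z)$, the second of which is a
quasi-isomorphism (\cite{ga3}, \S3). We need only the following formal
consequences of this definition: $\ab^{1}$ commutes with restriction to $K$ and
with surjective homomorphisms of reductive group schemes, and it is the
identity when $G$ is a torus.

A torus $P$ over $S$ is \emph{quasi-trivial} if $P=R_{S'/S}\bg_{m}$ with
$S'\ra S$ finite \'etale, and similarly over a field. Equivalently, its
character group is a permutation module. In this case
$H^{i}(S,P)=H^{i}(S',\bg_{m})$, and we have:
\begin{enumerate}
\item[(P1)] A quasi-trivial torus over a field has trivial $H^{1}$ (Hilbert's
Theorem 90).
\item[(P2)] The map $H^{2}(S,P)\ra H^{2}(K,P)$ is injective, because
$H^{2}(-,\bg_{m})$ of a regular integral scheme embeds in the Brauer group of
its function field (\cite{mi}, III.2.22).
\end{enumerate}

We also use Lang's theorem \cite{la}: a homogeneous space of a smooth connected
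algebraic group over a finite field has a rational point. Together with
Hensel's lemma, it gives:
\begin{enumerate}
\item[(L)] Let $v\in S_{0}$ and let $L$ be a reductive group scheme over $\ov$.
Then every $L$-torsor is trivial, and $L$ has a Borel subgroup over $\ov$.
\end{enumerate}
For the second assertion, recall that the scheme of Borel subgroups is smooth
with homogeneous fibers (\cite{sga3}, XXII, 5.8.3).

The next lemma, due to Ye.\,Nisnevich \cite{nis}, is what makes $C(G)$ a subset
of $H^{1}(S,G)$. We recall its proof.

\begin{lemma}\label{nis} For a reductive $S$-group scheme $L$, there is a
bijection
$$
\krn\left[H^{1}(S,L)\ra H^{1}(K,L)\right]\simeq C(L)
$$
which is functorial in $L$. For tori it is an isomorphism of groups.
\end{lemma}
\begin{proof} Let $Y$ be an $L$-torsor with a point $s\in Y(K)$. By (L) we may
choose $s_{v}\in Y(\ov)$ for all $v\in S_{0}$. Write $s=s_{v}g_{v}$ with
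$g_{v}\in L(K_{v})$. Since $s$ extends over a nonempty open subset of $S$, we
have $g=(g_{v})\in L(\ad_{S})$. As the choices vary, $g$ runs exactly through
one double coset. This defines a functorial map to $C(L)$, which is
multiplicative when $L$ is commutative.

Let $U\subset S$ be open and nonempty. By formal patching (\cite{mb},
Th\'eor\`eme 1.1), $L$-torsors over $S$ are equivalent to the following data: a
torsor over $U$, a torsor over $\ov$ for each $v\in S_{0}\setminus U$, and
isomorphisms between their restrictions to these $K_{v}$. If $g\in L(\ad_{S})$
is integral on $U$, then gluing trivial torsors by means of the $g_{v}$,
$v\notin U$, realizes the class of $g$. If $Y$ and $Y'$ have the same class,
choose their points so as to get the same $g$, and choose $U$ over which $s$
and $s'$ extend. The isomorphisms $s\mapsto s'$ and $s_{v}\mapsto s_{v}'$ agree
over $K_{v}$, so they patch to an isomorphism $Y\simeq Y'$.
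\end{proof}

From now on we identify the two sides of Lemma \ref{nis}. The canonical map
$C(G)\ra C_{\ab}(G)$ is the restriction of $\ab^{1}$.

\section{The abelian class group}

The finite $\pi_{1}(S)$-module of characters of $\Zt$ is a quotient of a
permutation module of finite rank. Hence there is an embedding
$\iota\colon\Zt\hookrightarrow P$ into a quasi-trivial $S$-torus. We fix one
and set
$$
H=\frac{\Gt\times Z\times P}{\{(u,\partial u^{-1},\iota u):u\in\Zt\}},
\qquad
T=\frac{Z\times P}{\{(\partial u^{-1},\iota u):u\in\Zt\}}.
$$
Define $\pi\colon H\ra G$ by $(g,z,p)\mapsto\partial(g)z$ and
$\tau\colon H\ra T$ by $(g,z,p)\mapsto(z,p)$. Let $j\colon P\ra T$ be the
restriction of $\tau$ to $P$.

\begin{lemma}\label{zext} The group $H$ is reductive with derived group $\Gt$,
and $T$ is a torus. The sequences
$$
1\ra P\ra H\overset{\pi}\lra G\ra 1
\qquad\text{and}\qquad
1\ra\Gt\ra H\overset{\tau}\lra T\ra 1
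$$
are exact, $P$ is central in $H$, and $\pi|_{\Gt}=\partial$. On centers we get
exact sequences
$$
1\ra P\ra Z(H)\ra Z\ra 1
\qquad\text{and}\qquad
1\ra\Zt\ra Z(H)\ra T\ra 1.
$$
\end{lemma}
\begin{proof} The first sequence is exact by \eqref{basic}, and the second is
exact because $\iota$ is injective. As a central extension of $G$ by a torus,
$H$ is a reductive $S$-group scheme. The group $T$ is of multiplicative type
and is a quotient of $H$, so it is a torus. Since $\Gt$ is semisimple, it is
the derived group of $H$. Finally, $\pi^{-1}(Z)$ is the image of
$\Zt\times Z\times P$. It is therefore central, hence equal to $Z(H)$. This
gives the last two sequences.
\end{proof}

By the lemma, $\tau$ induces a quasi-isomorphism $(\Zt\ra Z(H))\ra(1\ra T)$,
and $\pi$ induces a surjection of complexes $(\Zt\ra Z(H))\ra(\Zt\ra Z)$ with
kernel $(1\ra P)$. So, for $X=S$ or $\spec K$, we may identify
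$H^{1}_{\ab}(X,H)$ with $H^{1}(X,T)$, and we obtain an exact sequence
\begin{equation}\label{long}
H^{1}(X,P)\overset{j_{*}}\lra H^{1}(X,T)\overset{\rho}\lra
H^{1}_{\ab}(X,G)\lra H^{2}(X,P).
\end{equation}
The functoriality of $\ab^{1}$ with respect to $\pi$ and $\tau$ gives
\begin{equation}\label{compat}
\ab^{1}(\pi_{*}y)=\rho(\tau_{*}y)\qquad\text{for all }y\in H^{1}(S,H).
\end{equation}

\begin{proposition}\label{pres} The sequence
$C(P)\overset{j_{*}}\lra C(T)\overset{\rho}\lra C_{\ab}(G)\ra 0$ is exact.
\end{proposition}
\begin{proof} Compare \eqref{long} over $S$ and over $K$. A class in
$C_{\ab}(G)$ has generically trivial image in $H^{2}(S,P)$, so by (P2) it lies
in the image of $\rho$. By (P1), $\rho$ is injective over $K$, whence
$\rho^{-1}(C_{\ab}(G))=C(T)$. By (P1) again, $H^{1}(S,P)=C(P)$.
\end{proof}

\begin{lemma}\label{onto} The maps $\pi_{*}\colon C(H)\ra C(G)$ and
$\tau_{*}\colon C(H)\ra C(T)$ are surjective.
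\end{lemma}
\begin{proof} Every double coset contains an adele with almost all components
equal to $1$. It is therefore enough to show that $\pi$ and $\tau$ are
surjective on $K_{v}$-points for each $v\in S_{0}$. For $\pi$ this holds
because $H^{1}(K_{v},P)=0$.

For $\tau$, use (L) to choose a Borel subgroup of $H_{K_{v}}$, and let $M$ be a
maximal $K_{v}$-torus in it. Then $\Mt=M\cap\Gt$ is a maximal torus in a Borel
subgroup of $\Gt_{K_{v}}$. Since $M$ contains the center, the sequence
$1\ra\Mt\ra M\ra T\ra 1$ is exact over $K_{v}$. As $\Gt$ is simply-connected,
the simple coroots form a basis of the cocharacter group of $\Mt$. The Galois
group permutes this basis, because the Borel subgroup is defined over $K_{v}$.
Thus $\Mt$ is quasi-trivial, and $M(K_{v})\ra T(K_{v})$ is surjective by (P1).
\end{proof}

Recall that $C(\Gt)'=\{x\in H^{1}(S,\Gt):\partial_{*}x\in C(G)\}$.

\begin{theorem}\label{gen} Let $K$ be any global field. The set $C(\Gt)'$ is
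stable under $H^{0}_{\ab}(S,G)$, and the sequence of pointed sets
$$
1\ra C(\Gt)'/H^{0}_{\ab}(S,G)\overset{\partial_{*}}\lra C(G)
\overset{\ab^{1}}\lra C_{\ab}(G)\ra 1
$$
is exact, with $\partial_{*}$ injective.
\end{theorem}
\begin{proof} \emph{Injectivity.} Let $x,x'\in H^{1}(S,\Gt)$. The class
$\partial_{*}x$ is the image of $(x,0)\in H^{1}(S,\Gt\times Z)$. By Lemma
\ref{central}(ii) applied to \eqref{basic}, we have
$\partial_{*}x=\partial_{*}x'$ if, and only if,
$$
(x',0)=(x\cdot q,\,-\partial_{*}q)\qquad\text{for some }q\in H^{1}(S,\Zt).
$$
By \eqref{hzero}, this says exactly that $x$ and $x'$ lie in one orbit of
$H^{0}_{\ab}(S,G)$. This also proves that $C(\Gt)'$ is stable.

\emph{Surjectivity.} By \eqref{compat}, the composite
$C(H)\ra C(G)\ra C_{\ab}(G)$ equals the composite
$C(H)\ra C(T)\ra C_{\ab}(G)$. The latter is surjective by Lemma \ref{onto} and
Proposition \ref{pres}.

\emph{Exactness at $C(G)$.} If $y\in H^{1}(S,H)$ is the image of
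$x\in H^{1}(S,\Gt)$, then $\pi_{*}y=\partial_{*}x$ and $\tau_{*}y=0$. So
$\ab^{1}(\partial_{*}x)=0$ by \eqref{compat}. Conversely, let $c\in C(G)$
satisfy $\ab^{1}(c)=0$. By Lemma \ref{onto}, $c=\pi_{*}y$ for some $y\in C(H)$.
By \eqref{compat} and \eqref{long}, $\tau_{*}y=j_{*}p$ for some
$p\in H^{1}(S,P)$. The class $y'=y\cdot(-p)$ then satisfies $\pi_{*}y'=c$ and
$\tau_{*}y'=0$. By Lemma \ref{central}(i), $y'$ comes from some
$x\in H^{1}(S,\Gt)$. Thus $c=\partial_{*}x$, and $x\in C(\Gt)'$.
\end{proof}

\begin{theorem}\label{main} If $K$ has no real primes, then the sequence of
pointed sets
$$
1\ra H^{1}(S,\Gt)/H^{0}_{\ab}(S,G)\overset{\partial_{*}}\lra C(G)
\overset{\ab^{1}}\lra C_{\ab}(G)\ra 1
$$
is exact, with $\partial_{*}$ injective.
\end{theorem}
\begin{proof} Over a global field without real primes, every torsor under a
semisimple simply-connected group is trivial. This is the theorem of Kneser,
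Harder and Chernousov (see \cite{pr}, Theorem 6.6, for number fields and
\cite{har}, Satz A, for function fields). Hence $C(\Gt)'=H^{1}(S,\Gt)$, and
Theorem \ref{gen} applies.
\end{proof}

\begin{remarks}\label{rems}\indent
\begin{enumerate}
\item[(a)] For $G=\Gt$, Theorem \ref{main} says that every $\Gt$-torsor over
$S$ is generically trivial. A simply-connected $K$-group and a torsor under it
both extend over some $S$. So Theorem \ref{main} implies the Hasse principle
which was used in its proof.

\item[(b)] In \cite{ga}, Remark 3.12(c), it is stated, without an example, that
$C(G)\ra C_{\ab}(G)$ need not be surjective in general. Theorem \ref{gen} shows
that the map is always surjective. In fact, the proof of that theorem applies
without change over any Dedekind domain with finite residue fields.

\item[(c)] The argument of Proposition \ref{pres} also recovers the exact
sequence of \cite{ga}, Theorem 3.13. Let $1\ra F\ra H_{1}\ra G\ra 1$ be a
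flasque resolution. Thus $F$ is a central flasque torus, the derived group of
$H_{1}$ is $\Gt$, and $R=H_{1}/\Gt$ is quasi-trivial. Put $\mu=\krn\partial$.
The long exact sequence analogous to \eqref{long} reads
\begin{multline*}
\qquad 1\ra\mu(S)\ra F(S)\ra R(S)\ra H^{0}_{\ab}(S,G)\ra H^{1}(S,F)\\
\ra H^{1}(S,R)\ra H^{1}_{\ab}(S,G)\ra H^{2}(S,F).
\end{multline*}
By (P1), $H^{1}(S,R)=C(R)$ maps into $C_{\ab}(G)$. It maps onto $C_{\ab}(G)$
because $H^{2}(S,F)\ra H^{2}(K,F)$ is injective for flasque $F$ (\cite{cts},
Theorem 2.2(ii)).
\end{enumerate}
\end{remarks}

\section{The duality theorem}

For a group $M$ of multiplicative type, let $M^{*}$ be its sheaf of characters.
As in \cite{ga}, set
$H^{1}_{\ab}(X,G^{*})=\mathbb H^{1}(X,Z^{*}\ra\Zt^{*})$, with the complex in
degrees $-1$ and $0$, and define
\begin{align*}
D^{1}_{\ab}(S,G^{*})&=\krn\Big[H^{1}_{\ab}(S,G^{*})\ra
\prod_{v\in\Sigma}H^{1}_{\ab}(K_{v},G^{*})\Big],\\
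\Sha^{1}_{\ab}(K,G^{*})&=\krn\Big[H^{1}_{\ab}(K,G^{*})\ra
\prod_{\text{all }v}H^{1}_{\ab}(K_{v},G^{*})\Big].
\end{align*}
In \cite{ga}, the duality between $C_{\ab}(G)$ and the quotient of these groups
is obtained from an extension to function fields of Demarche's duality theorems
for complexes of tori \cite{dem1}. We will need only the following classical
facts about a single $K$-torus $M$. Here $\ad_{K}$ is the full adele ring of
$K$, and characters take values in $\bq/\bz$.
\begin{enumerate}
\item[(T1)] For each prime $v$, the pairing
$(\alpha,t)\mapsto\inv_{v}(\alpha\cup t)$ identifies $H^{2}(K_{v},M^{*})$ with
the group of continuous characters of finite order of $M(K_{v})$ (\cite{adt},
I.2.4 and I.2.13).
\item[(T2)] For $\alpha\in H^{2}(K,M^{*})$, the formula
$\chi_{\alpha}(t)=\sum_{v}\inv_{v}(\alpha_{v}\cup t_{v})$ defines a continuous
character of finite order of $M(\ad_{K})/M(K)$, and every such character arises
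in this way (see \cite{adt}, I.4, and \cite{ros}, \S1.2).
\end{enumerate}
By (T1), $\alpha_{v}=0$ if, and only if, $\chi_{\alpha}$ vanishes on
$M(K_{v})$. If $M$ is quasi-trivial, then $\alpha\mapsto\chi_{\alpha}$ is
injective. Indeed, Shapiro's lemma reduces us to the case $M=\bg_{m}$, where
$H^{2}(K,\bz)=H^{1}(K,\bq/\bz)$ and Chebotarev's theorem applies.

\begin{lemma}\label{unr} Let $M$ be an $S$-torus. The map
$H^{2}(S,M^{*})\ra H^{2}(K,M^{*})$ is injective, and its image consists of the
$\alpha$ such that $\chi_{\alpha}$ vanishes on $M(\ov)$ for every $v\in S_{0}$.
\end{lemma}
\begin{proof} For $X=S$ or $\spec K$, the sheaf $M^{*}\otimes\bq$ has no higher
cohomology, because $X$ is normal. Hence
$H^{2}(X,M^{*})=H^{1}(\pi_{1}(X),M^{*}\otimes\bq/\bz)$. The kernel of
$\pi_{1}(\spec K)\ra\pi_{1}(S)$ acts trivially on $M^{*}$ and is topologically
generated by the inertia groups above the points of $S_{0}$. By the
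inflation-restriction sequence, our map is injective, and its image consists of
the classes which vanish on these inertia groups.

It remains to see that $\alpha_{v}$ vanishes on inertia if, and only if, it
annihilates $M(\ov)$. Let $E/K_{v}$ be a finite unramified extension which
splits $M$. The norm $M(\mathcal O_{E})\ra M(\ov)$ is surjective by (L), since
the kernel of the norm morphism is an $\ov$-torus. By the projection formula,
$\alpha_{v}$ annihilates $M(\ov)$ if, and only if, its restriction to $E$
annihilates $M(\mathcal O_{E})$. The inertia group is unchanged on passing to
$E$, so we are reduced to the case $M=\bg_{m}$. There the assertion is that the
local reciprocity map sends the units onto the inertia subgroup.
\end{proof}

\begin{theorem}\label{dual} Restriction to $K$ identifies
$D^{1}_{\ab}(S,G^{*})$ with a subgroup of $H^{1}_{\ab}(K,G^{*})$ which contains
$\Sha^{1}_{\ab}(K,G^{*})$. The map $\alpha\mapsto\chi_{\alpha}$ for the torus
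$T$ induces a perfect pairing of finite groups
$$
C_{\ab}(G)\times D^{1}_{\ab}(S,G^{*})/\Sha^{1}_{\ab}(K,G^{*})\ra\bq/\bz.
$$
\end{theorem}
\begin{proof} By the definition of $T$, the sequence
$1\ra\Zt\ra Z\times P\ra T\ra 1$ is exact. So $(\Zt\ra Z)\ra(P\ra T)$ is a
quasi-isomorphism, and so is its Cartier dual. Let $X$ be $S$, $\spec K$ or
$\spec K_{v}$. Then $H^{1}(X,P^{*})=0$, by Shapiro's lemma and the vanishing of
$H^{1}(-,\bz)$ on normal schemes. Therefore
$$
H^{1}_{\ab}(X,G^{*})=\krn\left[H^{2}(X,T^{*})\ra H^{2}(X,P^{*})\right].
$$
Since $P$ is quasi-trivial, $H^{1}_{\ab}(K,G^{*})$ consists of the
$\alpha\in H^{2}(K,T^{*})$ such that $\chi_{\alpha}$ vanishes on
$jP(\ad_{K})$. By (T1), $\Sha^{1}_{\ab}(K,G^{*})$ consists of the $\alpha$ with
$\chi_{\alpha}=0$. By (T1) and Lemma \ref{unr} for $T$ and $P$, restriction
identifies $D^{1}_{\ab}(S,G^{*})$ with the group of those $\alpha$ for which
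$\chi_{\alpha}$ vanishes on
$$
W=T(K)\cdot jP(\ad_{K})\cdot\prod_{v\in S_{0}}T(\ov)\cdot
\prod_{v\in\Sigma}T(K_{v}).
$$
Now $W$ is open in $T(\ad_{K})$, and $T(\ad_{K})/W=C(T)/j_{*}C(P)$, which is
$C_{\ab}(G)$ by Proposition \ref{pres}.

This group is finite. Indeed, if $S'\ra S$ is a Galois cover with group
$\Delta$ which splits $T$, then $H^{1}(S,T)$ is an extension of a subgroup of
$\mathrm{Pic}(S')^{\dim T}$ by $H^{1}(\Delta,T(S'))$. Both are finite, by the
finiteness of class numbers and the unit theorem. Thus, by (T2), every
character of $C_{\ab}(G)$ is of the form $\chi_{\alpha}$, and the theorem
follows.
\end{proof}

\begin{remark} In \cite{ga}, Theorem 5.5, this duality is restated by means of
an isomorphism between $H^{1}_{\ab}(K,G^{*})$ and the algebraic Brauer group of
$G_{K}$ which is compatible with localization. The two subgroups of the Brauer
group which occur there correspond, by their definitions, to
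$D^{1}_{\ab}(S,G^{*})$ and $\Sha^{1}_{\ab}(K,G^{*})$. So Theorem \ref{dual}
translates in the same way. We do not reprove that isomorphism here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bor} M.\,Borovoi, \emph{Abelian Galois cohomology of reductive
groups}, Mem. Amer. Math. Soc. \textbf{132} (1998), no.~626.

\bibitem{bga} M.\,Borovoi and C.\,D.\,Gonz\'alez-Avil\'es, \emph{The algebraic
fundamental group of a reductive group scheme over an arbitrary base scheme},
Cent. Eur. J. Math. \textbf{12} (2014), 545--558; arXiv:1303.6586.

\bibitem{cts} J.-L.\,Colliot-Th\'el\`ene and J.-J.\,Sansuc, \emph{Principal
homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106}
(1987), 148--205.

\bibitem{dem1} C.\,Demarche, \emph{Suites de Poitou--Tate pour les complexes de
tores \`a deux termes}, Int. Math. Res. Not. (2011), 135--174.

\bibitem{dem2} C.\,Demarche, \emph{Le d\'efaut d'approximation forte dans les
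groupes lin\'eaires connexes}, Proc. London Math. Soc. \textbf{102} (2011),
563--597; arXiv:0906.3456.

\bibitem{sga3} M.\,Demazure and A.\,Grothendieck (eds.), \emph{Sch\'emas en
groupes (SGA 3)}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem{gi} J.\,Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren Math.
Wiss. 179, Springer, 1971.

\bibitem{ga} C.\,D.\,Gonz\'alez-Avil\'es, \emph{Abelian class groups of
reductive group schemes}, Israel J. Math. \textbf{196} (2013), 175--214;
arXiv:1108.3264.

\bibitem{ga3} C.\,D.\,Gonz\'alez-Avil\'es, \emph{Quasi-abelian crossed modules
and nonabelian cohomology}, J. Algebra \textbf{369} (2012), 235--255;
arXiv:1110.4542.

\bibitem{har} G.\,Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher
algebraischer Gruppen III}, J. Reine Angew. Math. \textbf{274/275} (1975),
125--138.

\bibitem{kn} M.\,Kneser, \emph{Starke Approximation in algebraischen Gruppen
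I}, J. Reine Angew. Math. \textbf{218} (1965), 190--203.

\bibitem{ko} R.\,Kottwitz, \emph{Stable trace formula: elliptic singular
terms}, Math. Ann. \textbf{275} (1986), 365--399.

\bibitem{la} S.\,Lang, \emph{Algebraic groups over finite fields}, Amer. J.
Math. \textbf{78} (1956), 555--563.

\bibitem{liu} F.\,Liu, \emph{The unramified Grothendieck--Serre conjecture},
preprint (2026), arXiv:2609.20015.

\bibitem{mi} J.\,S.\,Milne, \emph{\'Etale cohomology}, Princeton University
Press, 1980.

\bibitem{adt} J.\,S.\,Milne, \emph{Arithmetic duality theorems}, second
edition, BookSurge, 2006.

\bibitem{mb} L.\,Moret-Bailly, \emph{Un probl\`eme de descente}, Bull. Soc.
Math. France \textbf{124} (1996), 559--585.

\bibitem{nis} Ye.\,Nisnevich, \emph{\'Etale cohomology and arithmetic of
semisimple groups}, thesis, Harvard University, 1982.

\bibitem{pr} V.\,Platonov and A.\,Rapinchuk, \emph{Algebraic groups and number
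theory}, Academic Press, 1994.

\bibitem{ros} Z.\,Rosengarten, \emph{Tate duality in positive dimension over
function fields}, Mem. Amer. Math. Soc. \textbf{290} (2023); arXiv:1805.00522.

\bibitem{th} N.\,Q.\,Th\v{a}\'ng, \emph{Corestriction principle for non-abelian
cohomology of reductive group schemes over arithmetical rings}, Proc. Japan
Acad. Ser. A Math. Sci. \textbf{82} (2006), 147--151.

\end{thebibliography}

\end{document}
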